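\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gn}{g^{(\Lambda^n 1)}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tM}{\widetilde{M}}

\title[Singularities with vanishing Du--Gao--Yau invariant]
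{The complex Plateau problem and the structure of singularities with vanishing Du--Gao--Yau invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\C^N$ be a compact connected strongly pseudoconvex $CR$ manifold of real dimension $2n-1\ge5$. When $X$ is Calabi--Yau, the vanishing of the invariant $\gn(X)$ of Du, Gao and Yau is known to characterize smoothness of the normalized Harvey--Lawson variety. We prove a structure theorem for the singularities which the invariant misses when $X$ is arbitrary. In the canonical model of such a singularity, the exceptional set has a component of maximal Albanese dimension and of codimension at least two, along which the model is generically smooth. If the invariant vanishes on all finite covers of the singularity, the model is a small resolution. As a consequence, in every dimension $n\ge 3$ the Calabi--Yau hypothesis can be replaced by the topological condition that the first Chern class is torsion. We also obtain a sharp bound for the number of singular points, valid for every $X$.
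\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The complex Plateau problem is to recognize the boundaries of complex submanifolds of $\C^N$. Throughout, $X$ is a compact connected strongly pseudoconvex $CR$ manifold of real dimension $2n-1$ lying in the boundary of a bounded strongly pseudoconvex domain of $\C^N$. By Harvey and Lawson \cite{HL,HL2}, $X$ bounds a Stein variety with boundary regularity and isolated singularities. We write $V$ for the \emph{normalization} of this variety. One wants to decide from $X$ whether $V$ is smooth.

For $N=n+1$ and $n\ge3$, Yau \cite{Ya} did this with Kohn--Rossi cohomology. For $n=2$, Du and Yau \cite{DY} introduced an invariant which counts holomorphic $2$-forms modulo products of $1$-forms. Du, Gao and Yau \cite{DGY} extended it to an invariant $\gn(X)$ in all dimensions. They proved that for $n\geq 3$ it bounds the number of singular points of positive geometric genus, and that for a Calabi--Yau $X$ with $n=3$ it vanishes exactly when $V$ is smooth. Du \cite{Du} treated complete intersection singularities for all $n\ge3$. Extending a conjecture of Yau, he conjectured that the invariant is positive at every normal isolated singularity. The closest result to ours is due to de Fernex \cite{dF}, who proved the smoothness criterion for Calabi--Yau $X$ and all $n\ge3$.

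These criteria all concern singularities with invertible canonical sheaf. Our main theorem makes no assumption on the singularities. Let $Y\to V$ be the relative canonical model of a resolution of $V$.

\begin{thmA}
Let $n\ge3$ and $\gn(X)=0$. Let $0$ be a singular point of $V$, and let $Y_0\subset Y$ be the fibre over it.
\begin{enumerate}
\item $Y_0$ has an irreducible component $A$ of maximal Albanese dimension, with $1\le\dim A\le n-2$, at whose general point $Y$ is smooth and $\Omega^1_Y$ is generated by the extensions of the holomorphic $1$-forms of $X$.
\item Suppose that $\gn$ also vanishes for every finite cover of the germ $(V,0)$ unramified outside $0$. Then $Y$ is a small resolution of this germ, and $\Omega^1_Y$ becomes globally generated on a finite unramified cover of a neighborhood of $Y_0$.
\end{enumerate}
Conversely, every projective manifold $A$ with globally generated cotangent bundle and $1\le\dim A\le n-2$ occurs as $Y_0$ for some $X$ with $\gn(X)=0$.
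\end{thmA}

The last assertion is a computation on cones. It shows that the conjecture in \cite{Du} needs an extra hypothesis and that the range of $\dim A$ is exact. Part (1) supplies a hypothesis which depends only on the contact structure of $X$.

\begin{thmB}
Let $n\ge3$, and suppose that $c_1(\widehat T(X))=0$ in $H^2(X,\Q)$. Then $V$ has at most $\gn(X)$ singular points. In particular, $V$ is smooth if and only if $\gn(X)=0$.
\end{thmB}

For arbitrary $X$, one Kohn--Rossi group accounts for the missed points.

\begin{thmC}
For $n\ge3$,
\[
\sum_{x\in V_{sing}}\bigl(1+p_g(x)\bigr)\le\gn(X)+\dim H^{0,1}_{KR}(X),
\]
and for every $n$ equality holds for some singular $V$. The right side vanishes if and only if $V$ is smooth.
\end{thmC}

We do not know whether the conclusion of Theorem A(2) follows from $\gn(X)=0$ alone, and we do not treat $n=2$.

The difficulty in the proof is that the $1$-forms need not be closed. When the invariant vanishes, their differentials are combinations of their products. This gives them approximate primitives, and a Koszul complex shows that these primitives define a map of degree one near a general Albanese fibre of the exceptional set.

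Several ingredients are borrowed. Measuring $1$-forms in $\Omega^1(\log E)(-E)$ comes from \cite{DGY}. The Nash transformation of the sheaf of $1$-forms and the final appeal to the Lipman--Zariski theorem come from \cite{dF}. The Koszul argument is modelled on the proof of Skoda's theorem in \cite[\S9.6]{La}, and the nonvanishing argument on abelian varieties is the one used by Chen and Hacon \cite{CH}.

Section 2 recalls the invariant. Section 3 deals with the canonical model and the Albanese map of the exceptional set. Section 4 contains the degree one theorem. We apply it to singularities in Section 5 and to the Plateau problem in Section 6.

\section{\textbf{$CR$ manifolds and the invariant $\gn$}}

Let $\widehat T(X)=\C T(X)/T^{0,1}(X)$ be the holomorphic tangent bundle of $X$. It is the restriction to $X$ of the holomorphic tangent bundle of the filling. Let $\mathscr S^p(X)$ be the space of $CR$ holomorphic sections of $\Lambda^p\widehat T(X)^*$. One calls $X$ Calabi--Yau if $\mathscr S^n(X)$ has a nowhere vanishing element.

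\begin{definition}[\cite{DGY}]
Put $\gn(X)=\dim\mathscr S^n(X)/\langle\Lambda^n\mathscr S^1(X)\rangle$. For a normal isolated singularity $0$ with a small punctured Stein neighborhood $U$, put
\[
\gn(0)=\dim\Gamma(U,\Omega^n)/\langle\Lambda^n\Gamma(U,\Omega^1)\rangle .
\]
\end{definition}

The geometric genus $p_g(0)$ is the codimension in $\Gamma(U,\Omega^n)$ of the forms which extend holomorphically to a resolution. From now on $n\ge3$. We use three known facts.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{DGY}, \cite[Lemma 3.1]{dF})} $\gn(X)=\sum_{x\in V_{sing}}\gn(x)$.
\item \textup{(\cite[Theorem B]{Ya})} $\dim H^{0,1}_{KR}(X)=\sum_{x\in V_{sing}}\dim H^2_{\{x\}}(\cO_V)$.
\item \textup{(\cite{SS})} Every holomorphic $1$-form on $U$ extends holomorphically to any resolution.
\end{enumerate}
\end{theorem}

By (3), for a resolution $\pi:M\to V$ we have
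\begin{equation}\label{split}
\gn(0)=p_g(0)+\dim\bigl(\pi_*\omega_M/\langle\Lambda^n\pi_*\Omega^1_M\rangle\bigr)_0 .
\end{equation}

\section{\textbf{Canonical models and the Albanese map of the exceptional set}}

In Sections 3--5, $V$ is a small representative of a normal germ $(V,0)$ of dimension $n\ge3$ which is smooth outside $0$, and $\mathfrak m$ is its maximal ideal. The germ is algebraic by \cite{Ar}. For a resolution $\pi:M\to V$, the \emph{canonical model} $Y=\operatorname{Proj}\bigoplus_k\pi_*\omega_M^{k}$ exists by \cite{BCHM}. It has canonical singularities, $K_Y$ is ample over $V$, and $Y\to V$ is an isomorphism outside $0$.

Fix generators $\eta_1,\dots,\eta_m$ of $\pi_*\Omega^1_M$, and let $\cF\subset\Omega^1_M$ be the subsheaf which they generate. By blowing up centres over $0$ we arrange the following.
\begin{itemize}
\item $E=\pi^{-1}(0)=\bigcup E_i$ is a simple normal crossing (snc) divisor, onto which $M$ retracts by deformation.
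\item $\pi$ factors through a morphism $\psi:M\to Y$.
\item There is $H_0=\sum d_iE_i$ with all $d_i>0$ and $-H_0$ ample over $V$.
\item $\cF$ is locally free. We write $\det\cF=\omega_M(-\sum\kappa_iE_i)$.
\end{itemize}
Consider two conditions on forms defined near $E$.
\begin{itemize}
\item[(H)] Every holomorphic $n$-form is a section of $\det\cF$.
\item[(H$^+$)] For every flat line bundle $P$ of finite order on $M$, every section of $\omega_M\otimes P$ is a section of $\det\cF\otimes P$.
\end{itemize}
If the last term of \eqref{split} is zero, then (H) holds.

We use Kawamata--Viehweg vanishing (KV) in the following form, which is valid for analytic spaces \cite[Theorem 5.1]{Fu}. Let $f$ be a projective morphism from a manifold $Z$. Suppose that a line bundle $L$ is $f$-numerically the sum of $K_Z$, an snc $\mathbb R$-divisor with coefficients in $[0,1)$, and an $f$-nef and $f$-big $\mathbb R$-divisor. Then $R^qf_*L=0$ for $q>0$.

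\begin{lemma}\label{torsion}
If \textup{(H)} holds, each $d\eta_j$ is a section of $\Lambda^2\cF$.
\end{lemma}
\begin{proof}
Near a given point, renumber so that $\eta_1,\dots,\eta_n$ is a frame of $\cF$. Write $d\eta_j=\sum_{k<l\le n}c_{kl}\eta_k\wedge\eta_l$ with $c_{kl}$ meromorphic. The product of $d\eta_j$ with the other $n-2$ members of the frame is a global holomorphic $n$-form, equal to $\pm c_{kl}\eta_1\wedge\dots\wedge\eta_n$. By (H), $c_{kl}$ is holomorphic.
\end{proof}

Let $T$ be the quotient of $\prod\operatorname{Alb}(E_i)$ by the images, under the difference maps, of the Albanese varieties of the components of all $E_i\cap E_j$. We get maps $\alpha_i:E_i\to T$ such that $\alpha_i-\alpha_j$ is locally constant on $E_i\cap E_j$. The restriction to $E_i$ of a holomorphic $1$-form on $M$ is pulled back from $T$. Moreover $H^1(T,\Q)$ is the kernel of $\bigoplus H^1(E_i,\Q)\to\bigoplus H^1(E_i\cap E_j,\Q)$. The Mayer--Vietoris spectral sequence of $E$ degenerates at the second page, by weights. So there is a surjection
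\begin{equation}\label{onto}
H^1(M,\Q)=H^1(E,\Q)\longrightarrow H^1(T,\Q)
\end{equation}
compatible with the maps to $H^1(E_i,\Q)$. Put
\[
a=\max_i\dim\alpha_i(E_i).
\]

\begin{lemma}\label{alb}
If $a=n-1$, then $p_g(0)>0$. If $a>0$, then $H^2_{\{0\}}(\cO_V)\ne0$ and the link of $0$ has $b_1\ge2$.
\end{lemma}
\begin{proof}
If $\alpha_i$ is generically finite, $\omega_{E_i}$ has a nonzero section. Since $R^1\pi_*\omega_M=0$, it is the residue of an $n$-form with a pole along $E_i$.

If $a>0$, choose a holomorphic $1$-form $\beta$ on $T$ with some $\alpha_i^*\beta\ne0$. A lift of $[\bar\beta]$ under \eqref{onto} has nonzero image in $H^1(E_i,\cO)$, hence in $H^1(M,\cO)$. This group injects into $H^1(M\setminus E,\cO)=H^2_{\{0\}}(\cO_V)$, because $H^1_E(\cO_M)$ is dual to $R^{n-1}\pi_*\omega_M=0$. Finally, $H^1(M,\Q)$ injects into $H^1(M\setminus E,\Q)$, and $b_1(T)\geq2$.
\end{proof}

The $\alpha_i$ need not glue on $E$, even after translation. Consider the germs of maps $E\to T$ which on each $E_i$ are translates of $\alpha_i$. They form a covering space of $E$. Take a connected component $\tE$ and extend it to a covering $\tM\to M$, which may be infinite. We get a holomorphic map $\alpha:\tE\to T$. Each of the countably many irreducible components of $\tE$ maps isomorphically to some $E_i$. Objects on $M$ keep their names on $\tM$.

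\begin{definition}
A \emph{leaf} is a connected component $\Sigma$ of a fibre $\alpha^{-1}(z)$. It is \emph{general} if $z$ is a very general point of an $a$-dimensional image of a component of $\tE$.
\end{definition}

A leaf is a closed analytic set, possibly noncompact. If a component $C$ of $\tE$ meets a general leaf $\Sigma$, then $z$ is a general point of $\alpha(C)$. In that case $C\cap\Sigma$ is smooth of dimension $n-1-a$, and none of its components lies in another component of $\tE$.

A \emph{formal form} along $\Sigma$ is a global section of the completion of $\omega_{\tM}$ along $\Sigma$. An \emph{arc} at $\Sigma$ is a holomorphic map $\gamma$ from a small disc $\Delta$ to $\tM$, with $\gamma(0)\in\Sigma$ and $\gamma(\Delta)\not\subset\tE$. Let $\kappa(\gamma)$ be the order at $t=0$ of $\gamma^*(\sum\kappa_iE_i)$.

\begin{definition}
The arc $\gamma$ is \emph{extremal} if every formal form along $\Sigma$, written as $\varphi\,dw_1\wedge\dots\wedge dw_n$ in coordinates at $\gamma(0)$, satisfies $\operatorname{ord}_t\varphi(\gamma(t))\ge\kappa(\gamma)$.
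\end{definition}

\begin{lemma}\label{extremal}
Under \textup{(H)}, every general leaf has an extremal arc. Under \textup{(H$^+$)}, every leaf has one.
\end{lemma}
\begin{proof}
For this proof perturb the $d_i$ to be linearly independent over $\Q$. Put $\cK_\tau=\omega_M(-\lfloor\tau H_0\rfloor)$ for $\tau\ge0$. This sheaf jumps when some $\tau d_i$ is a positive integer, which happens for one $i$ at a time. At a jump we have
\[
0\to\cK_\tau\to\cK_\tau(E_i)\to\cG\to0,
\]
where $\cG$ is a line bundle on $E_i$ with $\cG\equiv K_{E_i}+\{\tau H_0\}|_{E_i}-\tau H_0|_{E_i}$. By KV, sections of $\cG$ lift to $M$, also after a flat twist. Also by KV, $R^q\alpha_{i*}\cG=0$ and $H^q(T,\alpha_{i*}\cG\otimes P)=0$ for $q>0$ and $P\in\operatorname{Pic}^0(T)$.

Call $i$ relevant if a lift of $E_i$ meets $\Sigma$. Let $c$ be the minimum of $(\kappa_i+1)/d_i$ over the relevant $i$. Consider a jump $\tau<c$ with $i$ relevant. A nonzero section of $\cG$ would lift to an $n$-form of order $\tau d_i-1<\kappa_i$ along $E_i$, contrary to (H). So $\chi(\cG)=h^0(\cG)=0$, and all cohomology of all $\alpha_{i*}\cG\otimes P$ vanishes. Since the Fourier--Mukai transform is an equivalence \cite{Mu}, $\alpha_{i*}\cG=0$. By the theorem on formal functions, $\cG$ has no nonzero formal section along a connected component of a fibre of $\alpha_i$. Passing through the jumps in order, we find that every formal form along $\Sigma$ lies in the completion of $\cK_\tau$ for all $\tau<c$.

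Let $i$ attain $c$, and let $C$ be a lift of $E_i$ which meets $\Sigma$. At $x\in C\cap\Sigma$ take coordinates adapted to $\tE$ with $C=\{w_1=0\}$, and let $h$ be the monomial defining $\sum\kappa_jE_j$. We have shown that $w_1^{\kappa_i}$ divides the coefficient $\varphi$ of every formal form. If $\Sigma$ is general, choose $x$ on no other component of $\tE$. Then $h=w_1^{\kappa_i}$, and every arc through $x$ is extremal.

Now assume (H$^+$), and let $\cG$ belong to the jump $c$. By \cite[Proposition 2.13]{PP}, the vanishing above implies that $\alpha_{i*}\cG$ is generated by the images of $H^0(\alpha_{i*}\cG\otimes P_l)\otimes P_l^{-1}$ for finitely many general $P_l\in\operatorname{Pic}^0(T)$. We may take the $P_l$ of finite order. By \eqref{onto}, the $\alpha_i^*P_l$ extend to flat bundles of finite order on $M$. The twisted sections lift to $M$, where they lie in $\det\cF\otimes P_l$. So the theorem on formal functions gives $\varphi\in(h,w_1^{\kappa_i+1})$. Hence $\gamma(t)=(t^b,t,\dots,t)$ is extremal for large $b$.
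\end{proof}

\section{\textbf{Approximate primitives and a degree one theorem}}

In this section we assume (H) and fix a leaf $\Sigma\subset\alpha^{-1}(z)$. The aim is the following theorem.

\begin{theorem}\label{frame}
If $\Sigma$ has an extremal arc, then $\Sigma$ is compact, and some $n$ of the forms $\eta_j$ are a frame of $\cF$ at all points of $\Sigma$.
\end{theorem}

Let $Z=\tM\times\Delta$, with coordinate $t$ on $\Delta$, and identify $\Sigma$ with $\Sigma\times\{0\}$. A \emph{model} is a proper modification $\mu:Z'\to Z$ with the following properties. Over each relatively compact open set it is a finite sequence of blow-ups with smooth centres over $\Sigma$. The set $S=\mu^{-1}(\Sigma)$ is a divisor. The preimage of $(\tE\times\Delta)\cup\{t=0\}$ is snc.

Thus $S$ is connected, and its components are projective manifolds of dimension $n$. An ideal cosupported in $S$ becomes principal on a higher model, obtained by blow-ups over its cosupport \cite{BM,Wl}. Divisors keep their names when pulled back, except that $S$ always denotes the reduced preimage of $\Sigma$. We write $v_F$ for the order along a component $F$ of $S$.

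For an effective divisor $D$ with support $S$, put $\Omega^p\langle D\rangle=\Omega^p_{Z'}(\log S)(-D)$. Sections of these sheaves pull back to sections of the corresponding sheaves on higher models. We need a standard logarithmic Poincar\'e lemma.

\begin{lemma}\label{poincare}
The complex $(\Omega^\bullet\langle D\rangle,d)$ is exact at each point of $S$. In particular, if $f$ vanishes on $S$ and $df\in\Omega^1\langle D\rangle$, then $f\in\cO(-D)$.
\end{lemma}
\begin{proof}
Let $y=0$ be a local branch of $S$. In a logarithmic coordinate frame, the Lie derivative along $y\,\partial/\partial y$ multiplies each monomial by its exponent in $y$, which is positive. So it is invertible, and Cartan's formula gives a contracting homotopy.
\end{proof}

We next construct an auxiliary ideal with zero set $\Sigma$. Let $I_E$ be the ideal of $\tE$, and let $\zeta_l$ be coordinates on $T$ centred at $z$. Near $\Sigma$, let $I$ be generated by $I_E$ and local extensions of the $\zeta_l\circ\alpha$. Choose $k\ge2$ with $I_E^{k-1}\subset\mathfrak m\cO$, and put
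\[
\fn=I^k+\mathfrak m\cO+(t)\subset\cO_Z .
\]
We use only models on which $\fn\cO=\cO(-R)$ is principal. Since $\frac{k-1}k+\frac1{k-1}>1$, we have $v_F(I^{k-1}I_E)>v_F(R)$ for every $F$. Hence $t$, generators of $\mathfrak m$, and the monomials of degree $k$ in the $\zeta_l$ give well-defined global sections of $\cO_S(-R)$, and these generate it. Their $\lambda$-fold products generate $\cO_S(-\lambda R)$. We call them the \emph{auxiliary sections}.

For an arc $\gamma$ at $\Sigma$, define $1$-forms on $Z$ by
\[
\theta_j=\eta_j-\gamma^*\eta_j,
\]
the two terms being pulled back from $\tM$ and from $\Delta$ respectively.

\begin{proposition}\label{prim}
Let $\gamma$ be an arc and $\lambda\ge1$ an integer. Every model is dominated by a model carrying an effective divisor $D\le\lambda R$, with support $S$, such that near each point of $S$ there are functions $f_1,\dots,f_m$ with
\begin{equation}\label{adapted}
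\cO(-D)=(f_1,\dots,f_m)+\cO(-\lambda R),\qquad\theta_j-df_j\in\Omega^1\langle D+S\rangle .
\end{equation}
\end{proposition}
\begin{proof}
Let $B$ be the divisor $S$ of the given model. Both $\eta_j$ and $\gamma^*\eta_j$ restrict to zero on each component of $B$, so they lie in $\Omega^1\langle B\rangle$. By Lemma \ref{torsion}, and because $\Delta$ carries no holomorphic $2$-forms, we have locally
\[
d\theta_j=\sum c_{kl}\,\eta_k\wedge\eta_l=\sum c_{kl}\,(\theta_k\wedge\eta_l+\gamma^*\eta_k\wedge\theta_l).
\]
So if all $\theta_j$ lie in $\Omega^1\langle D\rangle$ on some higher model, then all $d\theta_j$ lie in $\Omega^2\langle D+B\rangle$.

We construct successive models and divisors $D_k\le\lambda R$ with $\theta_j\in\Omega^1\langle D_k\rangle$, starting from $D_1=B$. Given $D_k$, two applications of Lemma \ref{poincare} give local functions $f_j\in\cO(-D_k)$ with $\theta_j-df_j\in\Omega^1\langle D_k+B\rangle$. They are unique modulo $\cO(-D_k-B)$. Therefore
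\[
J_k=(f_1,\dots,f_m)+\cO(-\lambda R)+\cO(-D_k-B)\subset\cO(-D_k)
\]
is a well-defined coherent ideal. Let $W_k\subset S$ be the set where this inclusion is strict. Outside $W_k$, Nakayama's lemma gives \eqref{adapted}. Blow up over $W_k$ so that $J_k\cO=\cO(-D_{k+1})$. Then $D_k\le D_{k+1}\le\lambda R$ and $\theta_j\in\Omega^1\langle D_{k+1}\rangle$. Nothing changes outside $W_k$, so $W_{k+1}$ lies over $W_k$.

The new functions $f_j$ agree with the old ones modulo $\cO(-D_k-B)$. By Nakayama's lemma, a point at which $\cO(-D_k-B)\ne\cO(-D_{k+1})$ is therefore not in $W_{k+1}$. By induction, $D_k=kB$ near $W_k$. As $D_k\le\lambda R$, the set $W_k$ is empty over any given compact subset of $Z$ when $k$ is large. So the process is locally finite, and its limit is the required model.
\end{proof}

Property \eqref{adapted} persists on higher models. If $v_F(\theta_j)$ denotes the order of $\theta_j$ as a logarithmic form, it implies
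\begin{equation}\label{coef}
v_F(D)=\min\{v_F(\lambda R),v_F(\theta_1),\dots,v_F(\theta_m)\}.
\end{equation}
Put $\cL=\cO_S(-D)$. By Lemma \ref{poincare} the $f_j$ define global sections of $\cL$. Together with the images of the auxiliary sections they generate $\cL$.

For $x\in\Sigma$, let $K(x)\subset\C^m$ be the space of all $(c_j)$ such that $\sum c_j\eta_j$ is zero in the fibre of the vector bundle $\cF$ at $x$. It has codimension $n$.

\begin{lemma}\label{G}
Let $x=\gamma(0)$, $\kappa=\kappa(\gamma)$ and $\lambda\ge2\kappa+2$. On a sufficiently high model, $S$ has a component $G$ over $(x,0)$ with the following properties.
\begin{enumerate}
\item $v_G(t)=1$, $v_G(D)=\lambda$, and $\cL|_G$ is big.
\item On $G$, the auxiliary sections are constant multiples of $t^\lambda$, and $\sum c_jf_j$ vanishes if and only if $(c_j)\in K(x)$.
\item If $\gamma$ is extremal, no section of the completion of $\omega_Z$ along $\Sigma$ has order exactly $n\lambda-1$ along $G$ as a section of $\omega_{Z'}$.
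\end{enumerate}
\end{lemma}
\begin{proof}
Take coordinates $w$ at $x$ and put $u=w-\gamma(t)$. Let $\ell_j$ be the value of the covector $\eta_j(\gamma(t))$ on the vector $u$. Renumber so that $\eta_1,\dots,\eta_n$ is a frame of $\cF$ at $x$. Then $(\ell_1,\dots,\ell_n)=\Phi(t)u$ for a matrix $\Phi(t)$ whose determinant has order $\kappa$. The blow-up of $(\ell_1,\dots,\ell_n,t^\lambda)$ has a chart with coordinates $(\xi,t)$, in which
\[
u=t^\lambda\Phi(t)^{-1}\xi=O(t^{\lambda-\kappa}).
\]
Let $G$ be the transform of the divisor $t=0$ of this chart.

If $\eta_j=\sum_{k\le n}b_{jk}\eta_k$, then $\ell_j=t^\lambda\sum b_{jk}(\gamma(t))\xi_k$. Taylor expansion in $u$ gives
\[
\theta_j-d\ell_j=(d\eta_j)_{\gamma(t)}(u,\dot\gamma)\,dt+O(u^2)\,dt+O(u)\,du .
\]
By Lemma \ref{torsion}, the first coefficient is a holomorphic combination of the $\ell_k$. Also $2(\lambda-\kappa)>\lambda$. So the right side has logarithmic order greater than $\lambda$ along $G$. Every function on $Z$ vanishing at $(x,0)$ is of the form $ct+O(t^2)$ in the chart, with $c$ constant. Hence $v_G(R)=1$, $v_G(D)=\lambda$, and $f_j/t^\lambda=\sum b_{jk}(x)\xi_k$ on $G$. This proves (1) and (2).

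The form $dw_1\wedge\dots\wedge dw_n\wedge dt$ has order $n\lambda-\kappa$ along $G$. A section as in (3) would thus have a coefficient $\varphi(w,t)$ of order $\kappa-1$ along $G$. Since $u=O(t^{\kappa+2})$, the series $\varphi(\gamma(t),t)$ would have order $\kappa-1$. But the coefficients of the powers of $t$ in the section are formal forms along $\Sigma$. As $\gamma$ is extremal, this order is at least $\kappa$.
\end{proof}

We now prove vanishing theorems on $S$. Since $S$ is not yet known to be compact, we use a divisor which decays at infinity. Take the $d_i$ rational. Multiply the coefficient in $H_0$ of each component of $\tE$ by $\delta^k$, where $k$ is its distance from a fixed vertex in the dual graph of $\tE$. For rational $\delta<1$ close to $1$, the resulting divisor $H$ has $-H$ ample on every component, because ampleness is open and there are finitely many $E_i$. For each $\epsilon>0$ only finitely many coefficients of $H$ exceed $\epsilon$. We pull $H$ back to $Z$.

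Let $\Theta$ be an effective $\mathbb R$-divisor on a model, supported over $\tE\times\Delta$. The multiplier sheaf
\[
\cJ(\Theta)=\mu_*\omega_{Z'}(-\lfloor\Theta\rfloor)\subset\omega_Z
\]
does not change on passing to a higher model. Call $\Theta$ \emph{antinef} if it has degree $\le0$ on every compact curve in $S$. In that case $R^q\mu_*\omega_{Z'}(-\lfloor\Theta\rfloor)=0$ for $q>0$ by KV. Both $D$ and $H$ are antinef.

Over a relatively compact open set, add to $H$ a small effective exceptional divisor whose negative is $\mu$-ample. We obtain an effective divisor $H'$, with support containing $S$, such that $-H'$ is $\mu$-ample and is ample on every compact component of $S$.

\begin{lemma}\label{acyclic}
Let $\Theta_0\le\Theta_1$ be antinef divisors on a model over an open set $O\subset Z$. If the support of $\cJ(\Theta_0)/\cJ(\Theta_1)$ is a compact subset of $\Sigma\cap O$, then this sheaf has no higher cohomology.
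\end{lemma}
\begin{proof}
Shrink $O$ around the support so that only finitely many components are involved. Add $\epsilon H'$ to both divisors, with $\epsilon>0$ small and the coefficients of $H'$ perturbed to general real numbers. The round-downs do not change. Along the segment from $\Theta_0$ to $\Theta_1$, the round-down now jumps on one component $F$ at a time.

This filters the quotient by sheaves $\mu_*\cG$, where $\cG$ is a line bundle on $F$. By the vanishing just noted, $R^q\mu_*\cG=0$ for $q>0$. If $\mu_*\cG\ne0$, its support is all of $\mu(F)$, so $F$ is a compact component of $S$. Then $\cG$ is numerically $K_F$, plus a fractional snc boundary, plus an ample class. By KV it has no higher cohomology.
\end{proof}

\begin{lemma}\label{vanish}
In the situation of Lemma \ref{G}:
\begin{enumerate}
\item $H^q(S,\omega_S\otimes\cL^k)=0$ for all $q,k\ge1$;
\item if $\gamma$ is extremal, every section of $\omega_S\otimes\cL^n$ vanishes on $G$.
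\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $0\le r\le\infty$, let $S_r$ be the sum of the components $F$ of $S$ with $v_F(H)<r\,v_F(D)$. Put $\cJ_r=\mu_*\omega_{Z'}(S_r-kD)$. Thus $S_0=0$ and $S_\infty=S$. Over a relatively compact open set, for $0<r<\infty$ and small $\epsilon>0$,
\begin{equation}\label{round}
kD-S=\lfloor(k-r\epsilon)D\rfloor,\qquad kD-S_r=\lfloor(k-r\epsilon)D+\epsilon H\rfloor .
\end{equation}
In particular $R\mu_*(\omega_S\otimes\cL^k)=\cJ_\infty/\cJ_0$.

We claim that $\cJ_\infty/\cJ_r$ has compact support for $r>0$. A local section of $\cJ_\infty$ which is not in $\cJ_r$ has order exactly $k\,v_F(D)-1$ along some $F$ with $v_F(H)\ge r\,v_F(D)$. It is holomorphic on $Z$, so $1+v_F(K_{Z'/Z})\le k\,v_F(D)$. Let $b$ be the largest coefficient in $H$ of a component of $\tE$ containing $\mu(F)$. Since $(Z,\tE\times\Delta)$ is log canonical,
\[
r\,v_F(D)\le v_F(H)\le b\bigl(1+v_F(K_{Z'/Z})\bigr)\le bk\,v_F(D).
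\]
So $b\ge r/k$, and $\mu(F)$ lies in one of finitely many components of $\tE$. This proves the claim.

By \eqref{round} and Lemma \ref{acyclic}, the sheaves $\cJ_\infty/\cJ_{1/l}$ have no higher cohomology. They form a locally stationary inverse system with limit $\cJ_\infty/\cJ_0$. Their spaces of sections are finite dimensional, so the Mittag-Leffler condition holds. Hence the limit has no higher cohomology.

(2) Take $k=n$, and suppose that a section $\sigma$ is nonzero on $G$. We view $\sigma$ as a section of $\omega_Z/\cJ(nD)$ of order $n\lambda-1$ along $G$. Choose an integer $r$ with $r\,v_G(H)\ge n\lambda$. Over a relatively compact open set, pass to a model on which the positive and negative parts $\Theta_\pm$ of $nD-rH$ are disjoint, and put
\[
\Theta=\min(nD,rH)=nD-\Theta_+=rH-\Theta_- .
\]
No curve lies in both $\Theta_+$ and $\Theta_-$, so $\Theta$ is antinef. Its support is $S$, and $v_G(\Theta)=n\lambda$.

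The sheaves $\cJ(l\Theta)$, $l\ge1$, glue over $Z$. They contain $\cJ(lrH)=\omega_Z(-\lfloor lrH\rfloor)$, so $\omega_Z/\cJ(l\Theta)$ has compact support in $\Sigma$. By Lemma \ref{acyclic}, the image of $\sigma$ in $\omega_Z/\cJ(\Theta)$ lifts successively to all $\omega_Z/\cJ(l\Theta)$. By Skoda's theorem, $\cJ(l\Theta)$ lies locally in any given power of the ideal of $\Sigma$ times $\omega_Z$ when $l$ is large. So the lifts define a section of the completion of $\omega_Z$ along $\Sigma$. Its order along $G$ is still $n\lambda-1$, which contradicts Lemma \ref{G}(3).
\end{proof}

\begin{proposition}\label{one}
In the situation of Lemma \ref{G}, let $\gamma$ be extremal. Then $S$ is compact and $\cL^n\cdot S=\cL^n\cdot G=1$.
\end{proposition}
\begin{proof}
Take $n$ very general linear combinations of the generating sections of $\cL$. Their zero scheme $\Pi$ is reduced and discrete. It lies in the smooth part of $S$ and has $\cL^n\cdot F$ points on each component $F$. In particular there is a point $p\in\Pi\cap G$. Consider the restriction
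\[
\rho:H^0(S,\omega_S\otimes\cL^n)\to H^0(\Pi,\omega_S\otimes\cL^n|_\Pi).
\]
By the Koszul resolution of $\cO_\Pi$ and Lemma \ref{vanish}(1), $\operatorname{coker}\rho$ injects into $H^n(S,\omega_S)$. By Lemma \ref{vanish}(2), every element of the image of $\rho$ vanishes at $p$. So $H^n(S,\omega_S)\ne0$.

Filter $\omega_S$ by the number of poles. The graded pieces are the sums of the canonical sheaves of the strata of $S$, and each stratum is compact. Hence $H^n(S,\omega_S)$ is a quotient of the cokernel of the Gysin map
\[
\prod H^{n-1}(\omega_{F\cap F'})\to\prod H^n(\omega_F).
\]
This map is the transpose of the coboundary on finitely supported functions on the dual graph of $S$. That graph is connected and locally finite. If it were infinite, the coboundary would be injective and the Gysin map surjective. So $S$ is compact.

Now $H^n(S,\omega_S)=\C$, so the image of $\rho$ is exactly the hyperplane of elements vanishing at $p$. On the other hand, the connecting map to $H^n(S,\omega_S)$ is Serre dual to the restriction $H^0(\cO_S)\to H^0(\cO_\Pi)$. It is therefore nonzero on the summand of every point of $\Pi$. Thus $\Pi=\{p\}$.
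\end{proof}

\begin{lemma}\label{pure}
Let $S$ be compact, and let $\cL=\cO_S(-D)$ be attached to any arc. Every nonzero section $\sigma$ of $\cL$ is nonzero on some component on which $\cL$ is big.
\end{lemma}
\begin{proof}
Let $S''$ be the sum of the components on which $\sigma$ vanishes identically. Among the other components choose $F$ minimizing $r=v_F(H')/v_F(D)>0$. For large $b$, the divisor $H'+bS''-rD$ is effective and does not contain $F$. On $F$ we have
\[
(r+b)\cL\sim_{\mathbb R}-H'+(H'+bS''-rD)+b(\cL-S'').
\]
The first term is ample and the second is effective. The third is effective because $\sigma|_F$ vanishes on $S''\cap F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
Let $\gamma$ be extremal and $x=\gamma(0)$. Let $x'\in\Sigma$ be arbitrary. It suffices to show that $\Sigma$ is compact and $K(x')=K(x)$.

Choose any arc $\gamma'$ through $x'$, and a $\lambda$ which is large enough for both arcs. Take one model on which Proposition \ref{prim} and Lemma \ref{G} hold for both arcs, and on which $(t)+\fn^{\lambda+1}$ is principal. Primes mark the objects attached to $\gamma'$. By Proposition \ref{one}, $S$ and $\Sigma$ are compact. Write $\operatorname{div}(t)=M_0+Q$, where $M_0$ is the strict transform of $\{t=0\}$ and $Q$ has support $S$.

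At a point of $M_0\cap S$, the function $t$ cannot generate $(t)+\fn^{\lambda+1}$, whose zero set is $S$. So near such a point $t\in\cO(-\lambda R-S)$, and $\theta_j-\theta_j'\in\Omega^1\langle\lambda R+S\rangle$. By \eqref{coef} and Lemma \ref{poincare}, near $M_0\cap S$ we have $D=D'$, and $f_j=f_j'$ as sections of $\cL=\cL'$.

Since $Q\sim-M_0$, and both $D$ and $Q$ are compact,
\[
\cL^n\cdot Q=(-D)^{n-1}\cdot(-Q)\cdot D=\cL^{n-1}\cdot D|_{M_0},
\]
and likewise for $\cL'$. By Proposition \ref{one} and $v_G(t)=1$, we get
\begin{equation}\label{deg}
\cL'^{\,n}\cdot Q=\cL^{n-1}\cdot D|_{M_0}=\cL^n\cdot Q=1 .
\end{equation}
Hence $G$ is the only component on which $\cL$ is big, and $G'$ is the only one on which $\cL'$ is big. By Lemma \ref{pure}, a section of $\cL$ vanishing on $G$ is zero, and so is a section of $\cL'$ vanishing on $G'$.

Let $K_0\subset\C^m$ be the space of linear relations among the $f_j$ on $M_0\cap S$. By Lemma \ref{G}(2), it contains $K(x)$ and $K(x')$. By the same lemma, the auxiliary sections are multiples of $t^\lambda$ on all of $S$, so they vanish on $M_0\cap S$. Thus the $f_j$ alone generate $\cL$ on $M_0\cap S$. By \eqref{deg}, the map which they define there has an image of dimension $n-1$. So $K_0$ has codimension at least $n$, and $K(x)=K_0=K(x')$.
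\end{proof}

\section{\textbf{Singularities with vanishing invariant}}

Let $Y_0$ be the fibre of the canonical model over $0$. Call $y\in Y_0$ \emph{good} if $Y$ is smooth at $y$ and the $\eta_j$ generate $\Omega^1_Y$ at $y$. The good points form a Zariski open subset of $Y_0$.

\begin{theorem}\label{local}
Suppose that \textup{(H)} holds and $a\le n-2$. This is the case if $\gn(0)=0$.
\begin{enumerate}
\item $Y_0$ has a good point. Under \textup{(H$^+$)}, all its points are good.
\item Each component $A$ of $Y_0$ containing a good point has maximal Albanese dimension, and $\dim A\le a$. If $\dim A=0$, then $V$ is smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\gn(0)=0$, then \eqref{split} gives (H) and $p_g(0)=0$, and Lemma \ref{alb} gives $a\le n-2$.

(1) Put $\Xi=\sum\kappa_iE_i-K_{M/Y}=\sum e_iE_i$. Every nonzero holomorphic $n$-form $s$ on $M$ satisfies
\begin{equation}\label{div}
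\operatorname{div}_M(s)=\psi^*\operatorname{div}_Y(s)+K_{M/Y}.
\end{equation}
Such forms generate $\det\cF$, so $\Xi\ge0$. Also $\psi^*K_Y\sim_\Q\det\cF+\Xi$.

Let $\Sigma$ be a general leaf. By Lemma \ref{extremal} and Theorem \ref{frame}, $\det\cF$ is trivial on $\Sigma$. So $\Xi$ has nonnegative degree on the curves of $\Sigma$. Let $r$ be the maximum of $e_i/d_i$ over the components of $\tE$ which meet $\Sigma$, attained at $C$. Since $\dim(C\cap\Sigma)=n-1-a\ge1$, there is a curve $\Gamma\subset C\cap\Sigma$ lying in no other component of $\tE$. Near $\Sigma$ the divisor $rH_0-\Xi$ is effective and does not contain $C$. Therefore
\[
rH_0\cdot\Gamma\ge\Xi\cdot\Gamma\ge0 .
\]
As $H_0\cdot\Gamma<0$, we get $r=0$. Thus $\Xi=0$ near $\Sigma$.

Under (H$^+$), $\det\cF$ is trivial on every leaf. Take $r$ to be the maximum over all $E_i$, and take for $\Gamma$ a curve in a fibre of $\alpha_i$ through a general point of a maximizing $E_i$. The same inequality gives $\Xi=0$ everywhere.

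Let $x\in E$ be a point outside the support of $\Xi$. Renumber so that $\eta_1,\dots,\eta_n$ is a frame of $\cF$ at $x$, and let $s$ be their product. By \eqref{div}, the effective $\Q$-Cartier divisor $\operatorname{div}_Y(s)$ misses $y=\psi(x)$. So $\eta_1,\dots,\eta_n$ is a coframe on the smooth part of $Y$ near $y$, and the tangent sheaf of $Y$ is free at $y$. A klt variety with locally free tangent sheaf is smooth \cite[Theorem 6.1]{GKKP}. Hence $y$ is good.

(2) The $\eta_j$ span the cotangent space of $A$ at a general point. Some $E_i$ dominates $A$, and the pull-backs of the $\eta_j|_A$ to $E_i$ are holomorphic and come from $T$. So $\dim A\le a$. It also follows that the $\eta_j|_A$ are holomorphic on a resolution of $A$, whose Albanese map is therefore generically finite. If $A$ is a point, then $Y_0=A$ because $Y_0$ is connected. In that case $Y=V$ by Zariski's main theorem, and $V$ is smooth.
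\end{proof}

\begin{corollary}\label{covers}
Suppose that $\gn$ vanishes for every finite cover of $(V,0)$ unramified outside $0$. Then $Y\to V$ is a small resolution, and some finite unramified cover of $Y$ has globally generated cotangent bundle.
\end{corollary}
\begin{proof}
A connected finite unramified cover $M'\to M$ is a resolution of such a cover $V'$ of $V$. If it is Galois, the sheaf generated by the $1$-forms of $M'$ descends to a coherent subsheaf of $\Omega^1_M$. These subsheaves form a directed family and agree outside the compact set $E$, so one of them is the largest.

Fix a cover $M'$ which realizes it. On every further finite cover, the $1$-forms generate the pull-back of the sheaf $\cF$ of $M'$. By hypothesis the $n$-forms on that cover lie in its determinant. So (H$^+$) holds for $V'$, after the blow-ups of Section 3, which do not change the fundamental group. By Theorem \ref{local}, the canonical model $Y'$ of $V'$ is smooth, $\Omega^1_{Y'}$ is globally generated, and $\dim Y_0'\le n-2$.

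Since $Y$ is klt, $\pi_1(M)=\pi_1(Y)$ by \cite{Ta}. So $M'$ is pulled back from an unramified cover of $Y$. That cover has canonical singularities and relatively ample canonical class, so it is $Y'$. The assertions for $Y$ follow.
\end{proof}

\begin{corollary}\label{positive}
Let $0$ be a singular point.
\begin{enumerate}
\item If $H^2_{\{0\}}(\cO_V)=0$, or if the link has $b_1\le1$, then $\gn(0)\ge p_g(0)+1$.
\item If $c_1(V\setminus\{0\})=0$ in rational cohomology, then $\gn(0)\ge1$.
\end{enumerate}
In particular, $\gn$ is positive for Cohen--Macaulay singularities and for $\Q$-Gorenstein singularities.
\end{corollary}
\begin{proof}
(1) Lemma \ref{alb} gives $a=0$. So (H) fails by Theorem \ref{local}, and the last term of \eqref{split} is positive.

(2) Suppose that $\gn(0)=0$, and let $y$ be a good point. The class of $\psi^*K_Y$ vanishes in $H^2(M\setminus E,\Q)$. As in \cite[Lemma 3.3]{Mc}, it is therefore the class of a $\Q$-divisor $\Xi'$ supported on $E$. This divisor is nef over $V$. By the negativity lemma \cite[Lemma 3.39]{KM}, its support is empty or all of $E$.

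Near $y$ we have $\dim Y_0\le n-2$. So over a neighborhood of $y$, the divisor $\Xi'$ is $\psi$-exceptional and $\psi$-numerically trivial, and it vanishes there by the same lemma. Hence $\Xi'=0$. As $K_Y$ is ample on $Y_0$, this fibre is a point. Then $V$ is smooth, a contradiction.
\end{proof}

\begin{proposition}\label{cones}
Let $A$ be a projective manifold with globally generated cotangent bundle, with $\dim A\ge1$ and $r=n-\dim A\ge2$. Let $L$ be a sufficiently high power of an ample line bundle on $A$. Then the vertex of the cone $V$ over $(A\times\mathbb P^{r-1},L\boxtimes\cO(1))$ is singular, $\gn(0)=0$, and $Y_0=A$.
\end{proposition}
\begin{proof}
The total space $Y$ of $(L^{-1})^{\oplus r}$ is a small resolution of $V$ with exceptional set $A$. So $V$ is singular, and forms on $V\setminus\{0\}$ extend to $Y$. The canonical bundle of $Y$ is the pull-back of the ample bundle $K_A\otimes L^r$. Thus $Y$ is the canonical model, and the graded canonical module of $V$ is
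\[
\bigoplus_{k\ge0}H^0(K_A\otimes L^{k+r})\otimes\operatorname{Sym}^k\C^r .
\]

Let $W\subset H^0(K_A)$ be spanned by products of $1$-forms. It has no base points. By Serre vanishing for the kernel of $W\otimes\cO_A\to K_A$, and by normal generation of $L$, the maps
\[
W\otimes\operatorname{Sym}^kH^0(L)\to H^0(K_A\otimes L^k)
\]
are onto for all $k\ge1$. A section $b$ of $L$ gives fibrewise linear functions $bt_1,\dots,bt_r$ on $Y$. For $\beta\in W$,
\[
\beta\wedge d(b_1t_1)\wedge\dots\wedge d(b_rt_r)=b_1\cdots b_r\,\beta\wedge dt_1\wedge\dots\wedge dt_r .
\]
By the surjectivity above, these forms generate the canonical module.
\end{proof}

\begin{remark}
If $A$ is an abelian variety, then $K_A$ is trivial and $L$ may be any cube of an ample bundle, since such cubes are normally generated. The finite covers of this cone are cones of the same kind. So the hypothesis of Corollary \ref{covers} does occur.
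\end{remark}

\begin{remark}
By Corollary \ref{positive}, a singular point with $\gn=0$ has depth $2$, so it is never rational in the sense that $R^q\pi_*\cO_M=0$ for all $q>0$. In Theorem A of \cite{DGY}, ``rational'' should be read as $p_g=0$, which is the property used in its proof.
\end{remark}

\section{\textbf{The classical complex Plateau problem}}

We return to the $CR$ manifold $X$ and its normal filling $V$.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{known}(1), $\gn(0)=0$. The holomorphic $1$-forms of $X$ extend to $V\setminus V_{sing}$ \cite{DGY}. By Cartan's Theorem A, they generate the module of $1$-forms on a punctured neighborhood of $0$. So (1) follows from Theorem \ref{local}, and (2) is Corollary \ref{covers}. For the converse, embed the cone of Proposition \ref{cones} in $\C^N$ and let $X$ be its intersection with the unit sphere.
\end{proof}

\begin{proof}[Proof of Theorem B]
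Remove from $V\cup X$ small open conical neighborhoods of the singular points. This leaves a compact oriented manifold $U$ with boundary $X\sqcup X'$, where $X'$ is the union of the links. By Lefschetz duality and excision,
\[
H^2(U,X;\Q)\cong H_{2n-2}(U,X';\Q)\cong H_{2n-2}(V,\Q).
\]
The last group is zero, since $V$ is Stein of dimension $n<2n-2$ \cite{Na}. So $H^2(U,\Q)\to H^2(X,\Q)$ is injective. Hence the rational first Chern class vanishes on $U$, and so on each link. By Corollary \ref{positive}(2), each singular point contributes at least $1$ to the sum in Theorem \ref{known}(1). If $V$ is smooth, that sum is empty.
\end{proof}

\begin{corollary}
Let $n\ge3$. Suppose that $H^2(X,\Q)=0$, or that a positive power of $\Lambda^n\widehat T(X)^*$ is topologically trivial. Then $X$ bounds a complex manifold up to normalization if and only if $\gn(X)=0$.
\end{corollary}
\begin{proof}
Either condition implies the hypothesis of Theorem B.
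\end{proof}

\begin{proof}[Proof of Theorem C]
At each singular point $x$ we have
\[
1+p_g(x)\le\gn(x)+\dim H^2_{\{x\}}(\cO_V).
\]
This follows from \eqref{split} if the last term is nonzero, and from Corollary \ref{positive}(1) otherwise. Now sum over $x$ and apply Theorem \ref{known}. The same theorem shows that the right side is zero when $V$ is smooth.

For equality, let $A$ be an elliptic curve in Proposition \ref{cones}. Then $\gn(0)=p_g(0)=0$, and by the K\"unneth formula
\[
H^2_{\{0\}}(\cO_V)=\bigoplus_{k\in\mathbb Z}H^1\bigl(A\times\mathbb P^{n-2},L^k\boxtimes\cO(k)\bigr)=H^1(A,\cO_A).
\]
So both sides are equal to $1$.
\end{proof}

\end{document}
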